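# A short proof of exponential gap decay for the extended Harper model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Yuan proved that the spectral gaps of the non-self-dual extended Harper model decay exponentially in their label when $L>C\beta(\alpha)$. Here $L$ is the Lyapunov exponent of the dual model and $C$ is a large absolute constant. We give a short elementary proof that uses neither localization nor reducibility. It compares a lower and an upper bound for the Fourier coefficients of the Green's function at the midpoint of a gap. It proves their theorem with $C=8$, and gives exponential decay whenever $L>2\beta(\alpha)$.

## 1. Introduction

### The model

Write $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbf e(t)=e^{2\pi it}$. Fix an irrational $\alpha$ and couplings $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ in region II, that is,
$$\lambda_1,\lambda_3\ge 0,\qquad \lambda_2>M:=\max\{1,\lambda_1+\lambda_3\}.$$
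The extended Harper model acts on $\ell^2(\mathbb Z)$ by
$$(H_xu)_n=c(x+n\alpha)u_{n+1}+\overline{c(x+(n-1)\alpha)}\,u_{n-1}+2\cos 2\pi(x+n\alpha)\,u_n,$$
where
$$c(x)=\lambda_1\mathbf e(-x-\tfrac\alpha2)+\lambda_2+\lambda_3\mathbf e(x+\tfrac\alpha2).$$
Its spectrum $\Sigma$ does not depend on $x\in\mathbb T$. The function $c$ has no real zeros. Conjugation by a diagonal unitary turns $H_x$ into the real Jacobi matrix $J_x$, which has $|c|$ in place of $c$.

Let $A_E(x)$ be the transfer matrix that sends $(u_0,u_{-1})$ to $(u_1,u_0)$ for solutions of $J_xu=Eu$. Choose a continuous $\phi:\mathbb T^2\to\mathbb R$ such that $A_E(x)$ sends the direction of angle $2\pi y$ to the direction of angle $2\pi(y+\phi(x,y))$. By linearity, $\phi(x,y+\frac12)=\phi(x,y)$. The fibered rotation number is
$$\rho(E)=\lim_{n\to\infty}\frac{y_n}{n}\bmod 1,\qquad y_{n+1}=y_n+\phi(x+n\alpha,y_n).\tag{1}$$
It does not depend on $x$ or $y_0$ [He, JM], and it is unchanged if $A_E$ is normalized to have determinant one.

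The gaps are labelled in the standard way [JM, DS]. For an integer $m\neq0$, the set
$$[E_m^-,E_m^+]=\{E\in[\min\Sigma,\max\Sigma]:\ 2\rho(E)=m\alpha \bmod 1\}$$
is either a single point or the closure of a gap of $\Sigma$.

Finally, put
$$\beta=\limsup_{k\to\infty}\frac{-\ln\|k\alpha\|_{\mathbb T}}{k},$$
$$\mu=\frac{\lambda_2+\sqrt{\lambda_2^2-4\lambda_1\lambda_3}}2,\qquad \nu=\frac{M+\sqrt{M^2-4\lambda_1\lambda_3}}2,\qquad L=\ln\frac\mu\nu>0.$$
The number $L$ is denoted $\mathcal L_{\overline\lambda}$ in [SY]. It is the Lyapunov exponent of the dual model on its spectrum [JMa], but we do not use this fact.

### Previous results

**Theorem A** (Shi–Yuan [SY]). *There is an absolute constant $C>1$ such that, if $\lambda$ is in region II, $0\le\beta<\infty$ and $L>C\beta$, then*
$$E_m^+-E_m^-\le e^{-L|m|/C}\qquad\text{for } |m|\ge m_\star(\lambda,\alpha).$$

The proof in [SY] follows Avila–Jitomirskaya [AJ] and Leguil–You–Zhao–Zhou [LYZZ]. It has four stages:

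1. almost localization for the dual model;
2. almost reducibility for resonant phases;
3. quantitative reducibility at gap edges;
4. an averaging argument of Moser–Pöschel type [MP].

For the almost Mathieu operator ($\lambda_1=\lambda_3=0$), Theorem A is due to [LYZZ] when $\beta=0$ and to Liu–Shi [LS] when $\beta>0$. For that operator and Diophantine $\alpha$, the exact decay rate is $L$. The upper bound on the gaps is in [LYZZ], and the lower bound is due to Ge–You–Zhou [GYZ]. Xu–Zhao [XZ] treat the extended Harper model with Diophantine frequency.

To my knowledge, all of these results rest on quantitative reducibility, as does recent work on gap estimates such as [CGH]. Damanik–Goldstein [DG] use a multiscale analysis instead, for small potentials on the line with Diophantine frequencies.

### What is new

**Theorem 1.** *Let $\lambda$ be in region II and suppose $L>2\beta$. For every $0<r<(L-2\beta)/6$ there is $K=K(\lambda,\alpha,r)$ such that*
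$$E_m^+-E_m^-\le Ke^{-r|m|}\qquad\text{for all } m\ne0 .$$
*In particular, Theorem A holds with $C=8$.*

The main contribution is the proof, which needs none of the four stages above. It also avoids continued fractions, large deviation estimates and results on Lyapunov exponents. Beyond the definitions just recalled, it uses only textbook facts:

- the formula for a Green's function in terms of Weyl solutions;
- Lagrange interpolation;
- basic complex analysis;
- unique ergodicity of irrational rotations.

The explicit condition $L>2\beta$ is a by-product. We do not recover the sharp rate known in the Diophantine almost Mathieu case.

### The idea

Let $E$ be the midpoint of the $m$-th gap and let $2d$ be its length. A combination $f(x)$ of three entries of $(H_x-E)^{-1}$ satisfies $|f|\ge1$ and winds $m$ times around the origin. This forces
$$\sum_{|n|\ge|m|}|\hat f(n)|\ge1.$$
By Aubry duality, $\hat f(n)$ is controlled by the dual Green's function between sites at distance about $|n|$. A single large determinant anywhere between those sites bounds that Green's function by $Kd^{-2}e^{-\gamma|n|}$, and interpolation supplies such a determinant for every phase. Hence $d^2\le Ke^{-\gamma|m|}$.

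Several ingredients are classical. The description of labels as winding numbers goes back to Johnson and Moser [JM, Jo]. We use Aubry duality in its unitary form, as in [GJLS]. Lower bounds from a leading Fourier coefficient are Herman's idea [He], and interpolation of determinants along an orbit is Jitomirskaya's [Ji]. Large transfer matrices serve as barriers in Damanik–Tcheremchantsev [DT]. Lemma 5 is due to Hardy and Littlewood [HL]; see also [DLPS]. All the lemmas are proved below.

### Conventions

There is nothing to prove for a collapsed gap. So fix $m\ne0$ with $E_m^-<E_m^+$, and set
$$E=\tfrac12(E_m^++E_m^-),\qquad d=\tfrac12(E_m^+-E_m^-),\qquad G_x=(H_x-E)^{-1}.$$
Then $\|G_x\|\le 1/d$, and $G_x$ is norm continuous in $x\in\mathbb T$.

Matrix entries are written $G_x(j,k)=\langle\delta_j,G_x\delta_k\rangle$, and $\hat f(n)=\int_{\mathbb T}f(x)\mathbf e(-nx)\,dx$. We fix $\varepsilon>0$ so small that
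$$\gamma:=\tfrac13(L-2\beta-4\varepsilon)>0.$$
The letter $K$ denotes positive constants that depend only on $\lambda,\alpha,\varepsilon$. In particular, they do not depend on $m$, $E$, $d$ or the phase.

## 2. The label forces a large Fourier tail

Define the continuous function
$$f(x)=G_x(0,0)-|c(x-\alpha)|^2G_x(-1,-1)+i\bigl(2c(x-\alpha)G_x(0,-1)-1\bigr).\tag{2}$$

**Lemma 2.** *We have $|f|\ge1$ on $\mathbb T$, and $f$ has winding number $m$. Consequently,*
$$\sum_{|n|\ge|m|}|\hat f(n)|\ge1.\tag{3}$$

*Proof.* Put $a=|c(x-\alpha)|$. The diagonal entries of $G_x$ and the product
$$c(x-\alpha)G_x(0,-1)=H_x(-1,0)\,G_x(0,-1)$$
are invariant under diagonal unitary conjugation. So we may compute $f$ from $J_x$, with $a$ in place of $c(x-\alpha)$.

Since $E\notin\Sigma$, the equation $J_xu=Eu$ has nonzero real solutions $u^\pm$ that are square summable at $\pm\infty$. They are unique up to scalars, and
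$$(J_x-E)^{-1}(j,k)=(J_x-E)^{-1}(k,j)=\frac{u^-_ju^+_k}{W}\qquad(j\le k),$$
where $W=a(u^-_{-1}u^+_0-u^-_0u^+_{-1})\neq0$; see [T, Chapters 1–2].

Set $\zeta_\pm=u_0^\pm+iau_{-1}^\pm$. Multiplying out gives
$$f=\frac{\zeta_+\zeta_-}{W},\qquad g:=\frac{\overline{\zeta_+}\,\zeta_-}{W}=G_x(0,0)+a^2G_x(-1,-1)+i .$$
The function $g$ is continuous and has imaginary part $1$. Hence $|f|=|g|\ge1$, and $g$ has winding number zero. It follows that $\zeta_+/\overline{\zeta_+}=f/g$ is continuous on $\mathbb T$ and has the same winding number as $f$. Call this number $\kappa$.

We show that $\kappa=m$. The line $\ell(x)=\mathbb R\,(u_0^+,u_{-1}^+)$ depends continuously on $x$, because $\zeta_+/\overline{\zeta_+}$ does. Write its angle as $2\pi y(x)$, with $y:\mathbb R\to\mathbb R$ continuous. Deforming the positive factor $a$ in $\zeta_+$ to $1$ deforms $\zeta_+/\overline{\zeta_+}$ to $\mathbf e(2y(x))$. Therefore
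$$y(x+1)=y(x)+\kappa/2.$$
The shift of $u^+$ is the corresponding solution at phase $x+\alpha$, so $A_E(x)\ell(x)=\ell(x+\alpha)$. Thus
$$y(x)+\phi(x,y(x))=y(x+\alpha)+p/2$$
for an integer $p$, which is constant by continuity. The orbit in (1) that starts at $y_0=y(x)$ is then $y_n=y(x+n\alpha)+np/2$. This gives $2\rho(E)=\kappa\alpha\bmod1$. Since $\alpha$ is irrational, $\kappa=m$.

Suppose (3) fails. Then $h(x)=\sum_{|n|<|m|}\hat f(n)\mathbf e(nx)$ satisfies $|f-h|<1\le|f|$. So $h$ has no zeros on $\mathbb T$ and has winding number $m$. But $z^{|m|-1}h$ is a polynomial in $z=\mathbf e(x)$ of degree at most $2|m|-2$. By the argument principle, the winding number of $h$ has absolute value at most $|m|-1$. This is a contradiction. ∎

## 3. Aubry duality

The dual operator is
$$(\widetilde H_\theta u)_n=b(\theta+n\alpha)u_{n+1}+\overline{b(\theta+(n-1)\alpha)}\,u_{n-1}+2\lambda_2\cos2\pi(\theta+n\alpha)\,u_n,$$
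where
$$b(\theta)=\lambda_3\mathbf e(-\theta-\tfrac\alpha2)+1+\lambda_1\mathbf e(\theta+\tfrac\alpha2).$$
The function $b$ may have zeros, and the arguments below allow for this.

**Lemma 3.** *For every $\theta$, the inverse $\widetilde G_\theta=(\widetilde H_\theta-E)^{-1}$ exists and has norm at most $1/d$. For all $j,k,n\in\mathbb Z$,*
$$\Bigl|\int_{\mathbb T}G_x(j,k)\,\mathbf e(-nx)\,dx\Bigr|\le\sup_\theta|\widetilde G_\theta(n,0)|.\tag{4}$$

*Proof.* Let $H$ and $\widetilde H$ act fiberwise on $L^2(\mathbb T,\ell^2(\mathbb Z))$. This space has the orthonormal basis $\psi_{n,j}(x)=\mathbf e(nx)\delta_j$. Define three unitaries by
$$S\psi_{n,j}=\psi_{n,j-1},\qquad V\psi_{n,j}=\mathbf e(j\alpha)\psi_{n+1,j},\qquad U\psi_{n,j}=\mathbf e(-jn\alpha)\psi_{-j,n}.$$
Thus $S$ is the shift and $V$ is multiplication by $\mathbf e(x+j\alpha)$. On the basis one checks that
$$USU^*=V,\qquad UVU^*=S^*,\qquad SV=\mathbf e(\alpha)VS.$$
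By definition,
$$H=V+\lambda_2S+\lambda_1\mathbf e(-\tfrac\alpha2)V^*S+\lambda_3\mathbf e(\tfrac\alpha2)VS+\text{adjoint},$$
$$\widetilde H=S+\lambda_2V+\lambda_1\mathbf e(\tfrac\alpha2)VS+\lambda_3\mathbf e(-\tfrac\alpha2)V^*S+\text{adjoint}.$$
The three relations give $UHU^*=\widetilde H$.

In particular $(\widetilde H-E)^2\ge d^2$. So $(\widetilde H_\theta-E)^2\ge d^2$ for almost every $\theta$, and by continuity for every $\theta$. This proves the first claim.

The integral in (4) equals
$$\langle\psi_{n,j},(H-E)^{-1}\psi_{0,k}\rangle=\langle U\psi_{n,j},(\widetilde H-E)^{-1}U\psi_{0,k}\rangle=\int_{\mathbb T}\mathbf e\bigl(jn\alpha+(j-k)\theta\bigr)\,\widetilde G_\theta(n,0)\,d\theta .$$
This proves (4). ∎

## 4. Decay of the dual Green's function

The first lemma says that one large determinant between $0$ and $n$ makes the Green's function small. We write $B_{[s,t]}$ for the restriction of a matrix $B$ to the sites $s,\dots,t$. An empty determinant equals $1$.

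**Lemma 4.** *Let $B$ be a bounded self-adjoint tridiagonal matrix on $\ell^2(\mathbb Z)$, and put $b_l=B(l,l+1)$. Suppose $R=(B-E)^{-1}$ has norm at most $1/d$. If $j,k\ge0$ and $j+k<n$, then*
$$|R(0,n)|\cdot\bigl|\det(B-E)_{[j+1,j+k]}\bigr|\le 2d^{-2}\,|b_jb_{j+1}\cdots b_{j+k}|.$$

*Proof.* After a diagonal unitary conjugation we may assume that all $b_l\ge0$. Let $u=R\delta_0$ and $v=R\delta_n$. Their Wronskian $W_l=b_l(u_lv_{l+1}-u_{l+1}v_l)$ tends to $0$ as $l\to-\infty$, and
$$W_l-W_{l-1}=u_l\,\delta_n(l)-v_l\,\delta_0(l).$$
Since $0\le j<n$, we get $W_j=-v_0=-R(0,n)$.

Put $w=u_jv-v_ju$. Then $w_j=0$, $b_jw_{j+1}=W_j$, and $|w_l|\le2d^{-2}$ for all $l$. Moreover, $((B-E)w)_l=0$ for $0<l<n$. So the numbers $t_{-1}=0$ and $t_s=b_j\cdots b_{j+s}\,w_{j+s+1}$ satisfy
$$t_0=W_j,\qquad t_s=\bigl(E-B(j+s,j+s)\bigr)t_{s-1}-b_{j+s-1}^2\,t_{s-2}\quad(1\le s\le k).$$
This is the recursion for tridiagonal determinants. Hence
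$$b_j\cdots b_{j+k}\,w_{j+k+1}=W_j\det(E-B)_{[j+1,j+k]}.$$
Take absolute values. ∎

The next lemma is the only place where the definition of $\beta$ is used. Put $q=\mathbf e(\alpha)$ and $\Pi_n=\prod_{s=1}^n|1-q^s|$, with $\Pi_0=1$.

**Lemma 5** (Hardy–Littlewood). *For all $n\ge0$ we have $\Pi_n^{-1}\le Ke^{(\beta+\varepsilon)n}$.*

*Proof.* Since $|1-q^s|\ge4\|s\alpha\|_{\mathbb T}$, the function
$$F(z)=\exp\sum_{s\ge1}\frac{z^s}{s(1-q^s)}=\sum_{n\ge0}F_nz^n$$
is holomorphic for $|z|<e^{-\beta}$. It satisfies $F(qz)=(1-z)F(z)$. Thus $F_0=1$ and $(1-q^n)F_n=F_{n-1}$, so $|F_n|=\Pi_n^{-1}$. Apply Cauchy's estimate on the circle $|z|=e^{-\beta-\varepsilon}$. ∎

We now find a large determinant. Let $P_k(\theta)=\det(\widetilde H_\theta-E)_{[1,k]}$, so that
$$P_k(\theta+j\alpha)=\det(\widetilde H_\theta-E)_{[j+1,j+k]}.$$

**Lemma 6.** *For every $\theta$ and every $k\ge0$,*
$$\max_{0\le j\le2k}|P_k(\theta+j\alpha)|\ge K^{-1}\mu^ke^{-(2\beta+3\varepsilon)k}.$$

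*Proof.* Each entry of $\widetilde H_\theta-E$ is a linear combination of $z^{-1},1,z$, where $z=\mathbf e(\theta)$. So $Q(z)=z^kP_k(\theta)$ is a polynomial of degree at most $2k$. Its coefficient of $z^{2k}$ is the determinant of the matrix formed by the coefficients of $z$.

The $(l,l')$ entry of that matrix is $\mathbf e((l+l')\alpha/2)\,T(l,l')$. Here $T$ is the $k\times k$ tridiagonal matrix with $\lambda_2$ on the diagonal, $\lambda_1$ above it and $\lambda_3$ below it. So the coefficient of $z^{2k}$ has modulus $|D_k|$, where $D_k=\det T$.

We have $D_0=1$, $D_1=\lambda_2$ and $D_k=\lambda_2D_{k-1}-\lambda_1\lambda_3D_{k-2}$. The characteristic roots are $\mu$ and $\mu_-=\lambda_1\lambda_3/\mu\ge0$. Therefore
$$D_k=\sum_{s=0}^k\mu^{k-s}\mu_-^s\ge\mu^k.$$

Interpolate $Q$ at the distinct points $z_j=q^j\mathbf e(\theta)$, $0\le j\le2k$. By Lagrange's formula, the coefficient of $z^{2k}$ is
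$$\sum_{j=0}^{2k}\frac{Q(z_j)}{\prod_{l\ne j}(z_j-z_l)}.$$
The $j$-th denominator has modulus $\Pi_j\Pi_{2k-j}$, whatever the value of $\theta$. By Lemma 5,
$$\mu^k\le K(2k+1)\,e^{2(\beta+\varepsilon)k}\max_{0\le j\le2k}|P_k(\theta+j\alpha)|.$$
Finally, $2k+1\le Ke^{\varepsilon k}$. ∎

It remains to bound the product of off-diagonal entries in Lemma 4.

**Lemma 7.** *For every $\theta$ and every $k\ge0$ we have $\prod_{l=0}^k|b(\theta+l\alpha)|\le K\nu^ke^{\varepsilon k}$.*

*Proof.* We first check that $\int_{\mathbb T}\ln|b|=\ln\nu$. We have $|b(\theta)|=|\lambda_1z^2+z+\lambda_3|$ with $z=\mathbf e(\theta+\alpha/2)$, and we apply Jensen's formula.

If $\lambda_1+\lambda_3\le1$, the quadratic equals $(\lambda_1z+\nu)(z+\lambda_3/\nu)$, and $\nu\ge\max\{\lambda_1,\lambda_3\}$. So the integral is $\ln\nu$.

If $\lambda_1+\lambda_3>1$, then $\nu=\max\{\lambda_1,\lambda_3\}$. The substitution $z\mapsto\bar z$ exchanges $\lambda_1$ and $\lambda_3$ in the integral, so assume $\nu=\lambda_1$. The roots have product $\lambda_3/\lambda_1\le1$. They are either complex conjugates, or real and nonpositive. In the second case they lie on the same side of $-1$, because the quadratic is positive at $-1$. In both cases they lie in the closed unit disc, and the integral is $\ln\lambda_1=\ln\nu$.

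By monotone convergence, there is $\eta>0$ with $\int_{\mathbb T}\ln(|b|+\eta)<\ln\nu+\varepsilon$. The function $\ln(|b|+\eta)$ is continuous, so its Birkhoff averages under the rotation by $\alpha$ converge uniformly to its integral. The bound follows. ∎

**Proposition 8.** *For every $\theta\in\mathbb T$ and $n\in\mathbb Z$,*
$$|\widetilde G_\theta(n,0)|\le Kd^{-2}e^{-\gamma|n|}.$$

*Proof.* Let $n\ge1$ and $k=\lfloor(n-1)/3\rfloor$. Choose $j\in\{0,\dots,2k\}$ attaining the maximum in Lemma 6. Then $j+k\le3k<n$, so Lemma 4 applies to $B=\widetilde H_\theta$. Together with Lemmas 6 and 7, it gives
$$|\widetilde G_\theta(n,0)|=|\widetilde G_\theta(0,n)|\le Kd^{-2}\,\frac{\nu^ke^{\varepsilon k}}{\mu^ke^{-(2\beta+3\varepsilon)k}}=Kd^{-2}e^{-3\gamma k}.$$
Since $3k\ge n-3$, this is the claim for $n\ge1$.

For $n<0$, use $\widetilde G_\theta(n,0)=\widetilde G_{\theta+n\alpha}(0,|n|)$. For $n=0$, use $\|\widetilde G_\theta\|\le1/d$ and $d\le\|H_x\|\le K$. ∎

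## 5. Proof of Theorem 1

By Lemma 3 and Proposition 8, the $n$-th Fourier coefficient of any entry of $G_x$ has modulus at most $Kd^{-2}e^{-\gamma|n|}$.

By (2), $f+i$ is a sum of three such entries, each multiplied by a trigonometric polynomial of degree at most two that depends only on $\lambda$ and $\alpha$. Hence
$$|\hat f(n)|\le Kd^{-2}e^{-\gamma|n|}\qquad(n\ne0).$$
Now (3) gives
$$1\le\sum_{|n|\ge|m|}|\hat f(n)|\le Kd^{-2}e^{-\gamma|m|}.$$
Therefore
$$E_m^+-E_m^-=2d\le Ke^{-\gamma|m|/2}.$$
Given $0<r<(L-2\beta)/6$, take $\varepsilon=(L-2\beta-6r)/4$. Then $\gamma/2=r$, which proves the first assertion.

Now suppose $L>8\beta$; this includes the case $\beta=0$. Then $(L-2\beta)/6>L/8$, and we let $r$ be the average of these two numbers. We have $Ke^{-r|m|}\le e^{-L|m|/8}$ as soon as
$$|m|\ge m_\star:=\max\Bigl\{1,\ \frac{\ln K}{r-L/8}\Bigr\}.$$
The number $m_\star$ depends only on $\lambda$ and $\alpha$. This is Theorem A with $C=8$. ∎
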